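\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
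\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The optimal admissibility condition]{The optimal admissibility condition for Callias-type operators in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Cecchini proved a Callias-type index theorem and a $\Gamma$-index theorem for operators $D+i\Phi$ with coefficients in a finite von Neumann algebra. They assumed that $\Phi^2\ge d+\|[D,\Phi]\|$ outside a compact set, for some $d>0$. We consider potentials which are invertible and satisfy $\Phi^2\ge d+\theta\|[D,\Phi]\|$ outside a compact set, where $\theta,d\ge0$. We show that the two theorems hold for all such potentials if and only if $\theta\ge1/2$ and $(\theta,d)\ne(1/2,0)$. On the boundary of this range the operator need not be Fredholm, but its $L^2$-index is still given by the Callias formula. At the excluded corner we find the exact margin which restores the formula. The positive results come from an index theorem for any graded first order elliptic operator whose anticommutator with some bundle map is uniformly positive at infinity.
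\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Callias \cite{Callias} discovered that a Dirac operator $D$ on $\RR^n$, perturbed by a skew-adjoint potential $i\Phi$, has an index which can be read off from a large sphere. His formula was carried over to complete manifolds in \cite{BM}, \cite{Anghel}, \cite{Bunke} and many other papers. Braverman and Cecchini \cite{BC} proved it for bundles of modules over a von Neumann algebra with a finite trace, and derived from it an analogue of Atiyah's $L^2$-index theorem \cite{Atiyah}. Their hypothesis is that, for some $d>0$,
\begin{equation}\label{E:old}
 \Phi^2\ \ge\ d+\|[D,\Phi]\|\qquad\text{outside a compact set.}
\end{equation}

Later work has enlarged the class of coefficients. Cecchini \cite{Cecchini} treated twists by bundles over separable $C^*$-algebras, again under \eqref{E:old}. Van den Dungen \cite{vdD} allowed potentials of infinite rank, multiplied by a sufficiently large coupling constant. Schulz-Baldes and Stoiber \cite{SS} worked with semifinite spectral triples, and required the squared gap of the potential to exceed $2\|[D,\Phi]\|$. Some restriction of this kind is necessary, as is pointed out in \cite{SS} with reference to an example from \cite{AM}. In this paper we keep the coefficients of \cite{BC} and determine what the restriction should be.

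\subsection{The Callias-type index theorem}
Fix $\theta,d\ge0$. Suppose that outside a compact set $\Phi$ is invertible and
\begin{equation}\label{E:new}
 \Phi^2\ \ge\ d+\theta\,\|[D,\Phi]\|.
\end{equation}
We prove the following.
\begin{itemize}
\item The operator $D+i\Phi$ is Fredholm for all such data if and only if $\theta>1/2$ and $d>0$. In this range the Callias formula holds in $K_0(A)$, for every unital $C^*$-algebra $A$.
\item The Callias formula for the von Neumann $L^2$-index holds for all such data if and only if $\theta\ge1/2$ and $(\theta,d)\neq(1/2,0)$.
\end{itemize}
Near the excluded corner the answer is governed by an integral test, see \eqref{E:test}. The counterexamples use twisted Dirac operators on the flat manifold $\RR\times\mathbb T^2$.

When $d=0$ the potential may decay at infinity, and we assume nothing about the geometry of the ends. Non-Fredholm problems have been treated before by means of extended indices \cite{Carron}, weighted spaces on asymptotically conic manifolds \cite{Kottke2}, and the Witten index on $\RR^n$ \cite{GW}. Our formulas concern the actual $L^2$-kernel.

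\subsection{An index formula for graded operators}
The general Callias-type operator of \cite{BC} is a graded first order elliptic operator $\cD+F$. Its index is defined there, but it is computed only in the case of $D+i\Phi$ with $D$ a Dirac operator. We compute the index of all these operators from the symbol, in every dimension and without orientability. Symbol formulas of this type were obtained under assumptions on the structure at infinity in \cite{Kottke1} and \cite{CN}. Our only hypothesis on the operator $B$ at infinity is that $BG+GB$ be a uniformly positive bundle map for some bundle map $G$, which may be unbounded.

\subsection{The $\Gamma$-index theorem}
Under the same hypothesis we show that the index of $B$ equals the $\Gamma$-index of its lift to any Galois cover. This includes the graded Callias-type operators, which the $\Gamma$-index theorem of \cite{BC} does not cover. For general Fredholm operators the equality is false; on manifolds with cylindrical ends the defect is a $\rho$-invariant, cf.\ \cite{Ram}. We show that it already fails for Fredholm operators satisfying \eqref{E:new} with any given $\theta<1/2$.

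\subsection{The method}
Condition \eqref{E:old} comes from squaring $B$. We pair $Bu$ with $Gu$ instead. This is the method of quadratic Lyapunov functions from the theory of exponential dichotomies \cite{Coppel}, and it is close to Friedrichs' symmetric positive systems \cite{Friedrichs}. In the Fredholm case we identify the index by the positivity argument of Connes and Skandalis \cite{CS}, passing to bounded operators as Kucerovsky does in \cite{Kuc}. The general case is reached by a limiting argument for von Neumann dimensions.

\subsection{}
Section~\ref{S:main} contains the statements. Section~\ref{S:anti} collects pointwise facts about anticommutators. The index formula is proved in Section~\ref{S:Fredholm} in the Fredholm case, and in Section~\ref{S:L2} in general. In Section~\ref{S:Callias} we deduce the Callias-type theorem and the $\Gamma$-index theorem. The counterexamples are constructed in Section~\ref{S:sharp}.

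\section{The main results}\label{S:main}

Here we fix the setting and state the theorems.

\subsection{Elliptic operators and their indices}\label{SS:setting}
Let $M$ be a connected complete Riemannian manifold of dimension $n\ge1$, and let $A$ be a unital $C^*$-algebra. By an \emph{$A$-bundle} we mean a bundle of finitely generated projective Hilbert $A$-modules. Transition functions, bundle maps and coefficients of differential operators are $A$-linear and smooth in the operator norm.

Let $E=E^+\oplus E^-$ be a graded $A$-bundle, and let $B$ be an odd, formally self-adjoint, first order differential operator on $E$. Its symbol is defined by $\sigma(df)=i[B,f]$. We always assume that
\begin{equation}\label{E:symbol}
 \sigma(\xi)\ \text{ is invertible for }\xi\ne0,\qquad \|\sigma(\xi)\|\le b\,|\xi|
\end{equation}
for some constant $b$. Then the closure of $B|_{C_c^\infty}$ is regular and self-adjoint on the Hilbert module $\cE=L^2(M,E)$, see \cite{Ebert}. By local elliptic theory \cite{MF}, \cite{Ebert}, the operators $\psi(B\pm i)^{-1}$ are compact for $\psi\in C_c^\infty(M)$. We call $B$ \emph{Fredholm} if $\widehat B=B(1+B^2)^{-1/2}$ is invertible modulo compact operators. In that case $\ind_AB\in K_0(A)$ is the index of $\widehat B^+:\cE^+\to\cE^-$.

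By the \emph{von Neumann case} we mean that $A$ is a von Neumann algebra with a faithful normal tracial state $\tau$. Then $\cH=\cE\otimes_AL^2(A,\tau)$ is the space of $L^2$-sections of an $A$-Hilbert bundle of finite type. All such bundles arise in this way \cite{Schick}, so this is the setting of \cite{BC}. The operator $B$ induces a self-adjoint operator on $\cH$ with core $C_c^\infty(M,E)$. Kernels will always be taken in $\cH$. Whenever $\dim_\tau\ker B<\infty$ we put
\[
 \ind_\tau B\ =\ \dim_\tau\ker B^+-\dim_\tau\ker B^-.
\]
This definition does not require $B$ to be Fredholm. For $A=\CC$ we write $\ind B$.

\subsection{The index of a symbol}
Let $K_c(T^*M;A)$ be the compactly supported $K$-group with coefficients in $A$. Its elements are represented by morphisms of $A$-bundles over $T^*M$ which are invertible outside a compact set. We use the index homomorphism $\ind_M:K_c(T^*M;A)\to K_0(A)$, which has the following properties.
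\begin{enumerate}[label=\textbf{(I.\arabic*)},ref=I.\arabic*]
\item\label{I1} Let $T$ be a classical elliptic pseudodifferential operator of order zero between $A$-bundles. Suppose that $T$ is the sum of an operator with compactly supported kernel and a bundle map which is unitary outside a compact set. Then $T$ is Fredholm, and its index is $\ind_M$ of its symbol class.
\item\label{I2} If $j:M'\to M$ is an open embedding, then $\ind_M\circ j_*=\ind_{M'}$. Here no completeness is needed.
\item\label{I3} A tracial state $\tau$ induces $\tau_*:K_0(A)\to\RR$ and a Chern character $\ch_\tau$ with real coefficients. With $T^*M$ oriented as in \cite{AS},
\[
 \tau_*\ind_M(\eta)\ =\ (-1)^n\int_{T^*M}\ch_\tau(\eta)\,\Td(TM\otimes\CC).
\]
\end{enumerate}
For closed manifolds this is the theory of Mishchenko and Fomenko \cite{MF}, \cite{ST}. Open manifolds are handled by the excision construction of \cite[I, \S8]{AS}. Indeed, $T$ is the direct sum of a unitary operator and an operator on the interior $\Omega$ of a compact domain. After a stabilization of the bundles, the second summand extends by the identity to any closed manifold containing $\Omega$, for instance to the double. The extension has the same index.

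Let $K\subset M$ be compact, and let $G$ be an odd self-adjoint endomorphism of $E|_{M\setminus K}$ which is invertible at each point and anticommutes with $\sigma$. Choose a smooth function $\chi:M\to[0,1]$ which vanishes near $K$ and equals $1$ outside a compact set. Since $(\sigma+\chi G)^2=\sigma^2+\chi^2G^2$, the morphism $\sigma^++\chi G^+$ defines a class
\[
 [\sigma,G]\ \in\ K_c(T^*M;A).
\]
Linear homotopies show that it is independent of $\chi$ and equals $[\sigma,\sgn G]$.

\subsection{The index theorem}
We write $\{X,Y\}=XY+YX$. If an endomorphism $G$ anticommutes with $\sigma$, then $\{B,G\}$ is again an endomorphism.

\begin{definition}\label{D:Lyap}
A \emph{Lyapunov endomorphism} for $B$ is an odd self-adjoint endomorphism $G$ of $E$, defined outside a compact set, which anticommutes with $\sigma$ and satisfies
\[
 \{B,G\}\ \ge\ \mu
\]
for some constant $\mu>0$.
\end{definition}

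No bound is imposed on $G$ or on its derivatives. The first main result is the following.

\begin{theorem}[$L^2$-index formula]\label{T:L2}
In the von Neumann case, suppose that $B$ has a Lyapunov endomorphism $G$. Then $G$ is invertible at each point of its domain, $\dim_\tau\ker B<\infty$, and
\begin{equation}\label{E:main}
 \ind_\tau B\ =\ \tau_*\ind_M[\sigma,G]\ =\ (-1)^n\int_{T^*M}\ch_\tau[\sigma,G]\,\Td(TM\otimes\CC).
\end{equation}
\end{theorem}

Under a stronger hypothesis the formula holds in $K$-theory.

\begin{theorem}\label{T:Cstar}
Let $A$ be any unital $C^*$-algebra. If $B$ has a Lyapunov endomorphism $U$ with $U^2=1$, then $B$ is Fredholm and $\ind_AB=\ind_M[\sigma,U]$.
\end{theorem}

\subsection{Callias-type operators}
Now write $B=\cD+F$, where $F$ is an odd self-adjoint endomorphism of $E$ which anticommutes with $\sigma$. Let $\theta,d\ge0$. Let $k:[0,\infty)\to(0,\infty)$ be smooth and non-increasing, and let $r:M\to[0,\infty)$ be a smooth function with $\|\sigma(dr)\|\le1$.

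\begin{definition}\label{D:adm}
Suppose that $F$ is invertible at each point outside a compact set $K$. We call $F$ \emph{$(\theta,d)$-admissible} if
\[
 F^2+\theta\{\cD,F\}\ \ge\ d\qquad\text{on }M\setminus K,
\]
and \emph{$k$-admissible} if
\[
 F^2+\tfrac12\{\cD,F\}\ \ge\ k(r)\,|F|\qquad\text{on }M\setminus K.
\]
\end{definition}

In the von Neumann case with $\theta,d>0$, invertibility follows from the first inequality, by Lemma~\ref{L:invertible} applied to $\theta\cD+F/2$. So the admissible endomorphisms of \cite{BC} are exactly those which are $(1,d)$-admissible for some $d>0$.

\begin{theorem}\label{T:adm}
\begin{enumerate}[label=(\roman*)]
\item In the von Neumann case, assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $F$ is $(\theta,d)$-admissible, with $\theta\ge1/2$ and $(\theta,d)\ne(1/2,0)$;
\item $F$ is $k$-admissible, and
\begin{equation}\label{E:test}
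 \int_0^\infty\exp\Big(-2\int_0^sk(v)\,dv\Big)\,ds\ <\ \infty.
\end{equation}
\end{enumerate}
Then $B$ has a Lyapunov endomorphism $G$ with $\sgn G=\sgn F$. Hence $\dim_\tau\ker B<\infty$ and $\ind_\tau B=\tau_*\ind_M[\sigma,F]$.
\item Let $A$ be any unital $C^*$-algebra. If $F$ is $(\theta,d)$-admissible with $\theta>1/2$ and $d>0$, then $B$ is Fredholm and $\ind_AB=\ind_M[\sigma,F]$.
\end{enumerate}
\end{theorem}

For example, $k(s)=a/(1+s)$ satisfies \eqref{E:test} exactly when $a>1/2$.

\subsection{The Callias-type theorem}\label{SS:Callias}
Let $\Sigma$ be an ungraded $A$-bundle with a skew-adjoint Clifford action $c$, so that $c(\xi)^2=-|\xi|^2$. Let $D$ be a formally self-adjoint first order operator on $\Sigma$ with $[D,f]=c(df)$. Let $\Phi$ be a self-adjoint endomorphism which commutes with $c$. On $\Sigma\oplus\Sigma$ set
\begin{equation}\label{E:ungraded}
 \cD=\begin{pmatrix}0&D\\D&0\end{pmatrix},\qquad
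 F_\Phi=\begin{pmatrix}0&-i\Phi\\i\Phi&0\end{pmatrix},\qquad
 B_\Phi=\cD+F_\Phi .
\end{equation}
Thus $B_\Phi^\pm=D\pm i\Phi$ and $\{\cD,F_\Phi\}=\diag\big(i[D,\Phi],-i[D,\Phi]\big)$. If $\Phi$ is invertible and satisfies \eqref{E:new} outside $K$, then $F_\Phi$ is $(\theta,d)$-admissible. If instead it is invertible and satisfies
\begin{equation}\label{E:knew}
 \Phi^2\ \ge\ k(r)\,|\Phi|+\tfrac12\|[D,\Phi]\|
\end{equation}
outside $K$, then $F_\Phi$ is $k$-admissible.

Let $M=M_-\cup_NM_+$ be a partition along a closed hypersurface $N$, with $M_-$ compact and $K$ in its interior. Let $\Sigma_{N+}\subset\Sigma|_N$ be the positive spectral subbundle of $\Phi$. Let $\gamma$ be Clifford multiplication by the unit conormal pointing into $M_+$, and grade $\Sigma_{N+}$ by $-i\gamma$. Let $D_{N+}$ be any odd formally self-adjoint first order operator on $\Sigma_{N+}$ with $[D_{N+},f]=c(df)$. Its index does not depend on this choice.

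\begin{theorem}[Callias-type theorem]\label{T:Callias}
If $F_\Phi$ satisfies the hypotheses of Theorem~\ref{T:adm}(i), then
\[
 \ind_\tau B_\Phi\ =\ \ind_\tau D_{N+}.
\]
If it satisfies those of Theorem~\ref{T:adm}(ii), then $\ind_AB_\Phi=\ind_AD_{N+}$ in $K_0(A)$.
\end{theorem}

\begin{remark}
Take $D=-i\sum_js_j\partial_j\otimes1$ on $\RR^3$, where $s_1,s_2,s_3$ are the Pauli matrices, and $\Phi=a|x|^{-2}\sum_jx_j\,(1\otimes s_j)$ for $|x|\ge1$, with $a>0$. Then $\Phi^2=a^2|x|^{-2}$ and $\|[D,\Phi]\|=3a|x|^{-2}$. So Theorem~\ref{T:Callias} applies as soon as $a>3/2$. In the region $|x|>1$ the Jackiw--Rebbi zero mode \cite{JR} of $D+i\Phi$ is $|x|^{-a}$ times the singlet vector. It is square integrable exactly when $a>3/2$.
\end{remark}

\subsection{The $\Gamma$-index theorem}
Let $\widetilde M\to M$ be a Galois cover with group $\Gamma$. The $\Gamma$-index of the lifted operator $\widetilde B$ is the difference of the $\Gamma$-dimensions of the $L^2$-kernels of $\widetilde B^+$ and $\widetilde B^-$.

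\begin{theorem}[$\Gamma$-index theorem]\label{T:Gamma}
Let $A=\CC$, and suppose that $B$ has a Lyapunov endomorphism. Then the $L^2$-kernel of $\widetilde B$ has finite $\Gamma$-dimension, and
\[
 \ind_\Gamma\widetilde B\ =\ \ind B .
\]
In particular this holds under the hypotheses of Theorem~\ref{T:adm}(i).
\end{theorem}

\subsection{Optimality}
The second main result says that the conditions on $\theta$, $d$ and $k$ cannot be weakened, even for $A=\CC$ and even in the forms \eqref{E:new} and \eqref{E:knew}.

\begin{theorem}\label{T:sharp}
Let $M=\RR\times\mathbb T^2$ with a flat metric. In each case below there are a Dirac operator $D$, associated with a unitary Clifford connection, and a potential $\Phi$, invertible outside a compact set, with the stated properties.
\begin{enumerate}[label=(\roman*)]
\item If $\theta<1/2$ and $d\ge0$, then \eqref{E:new} holds at infinity, $B_\Phi$ and its lift to a certain double cover are Fredholm, and
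\begin{equation}\label{E:fail}
 \ind B_\Phi=-1,\qquad \ind_\Gamma\widetilde{B_\Phi}=-\tfrac12,\qquad \ind D_{N+}=0.
\end{equation}
\item If $(\theta,d)=(1/2,0)$, then \eqref{E:new} holds at infinity and \eqref{E:fail} holds.
\item If $k$ violates \eqref{E:test}, then \eqref{E:knew} holds at infinity for a suitable $r$, and \eqref{E:fail} holds.
\item If $\theta\le1/2$ or $d=0$, then \eqref{E:new} holds at infinity and $B_\Phi$ is not Fredholm.
\end{enumerate}
\end{theorem}

\section{Anticommutator inequalities}\label{S:anti}

This section is purely local. In a chart and a trivialization write $B=\sum_{j}a_j\partial_j+a_0$. If $G$ anticommutes with $\sigma$, then
\begin{equation}\label{E:local}
 \{B,G\}\ =\ \sum_{j=1}^na_j\,(\partial_jG)+\{a_0,G\}.
\end{equation}

\begin{lemma}\label{L:invertible}
In the von Neumann case, let $G$ be a self-adjoint endomorphism which anticommutes with $\sigma$ near $x$. If $\{B,G\}(x)\ge\mu>0$, then $G(x)$ is invertible.
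\end{lemma}

\begin{proof}
The algebra $\End_A(E_x)$ is a von Neumann algebra with a faithful finite trace $\tr$. Let $p$ be the spectral projection of $G(x)^2$ for the interval $[0,\epsilon^2]$. It commutes with $G(x)$ and with $a_1(x),\dots,a_n(x)$. Differentiating $\{a_j,G\}=0$ gives $\{a_j,\partial_jG\}=-\{\partial_ja_j,G\}$. Hence, at $x$,
\[
 \tr\big(p\,a_j\partial_jG\big)\ =\ \tfrac12\tr\big(p\{a_j,\partial_jG\}\big)\ =\ -\tr\big(p\,G\,\partial_ja_j\big).
\]
By \eqref{E:local},
\[
 \mu\tr p\ \le\ \tr\Big(p\,G\big(2a_0-\sum_j\partial_ja_j\big)\Big)\ \le\ C\epsilon\tr p,
\]
with $C$ independent of $\epsilon$. So $p=0$ for small $\epsilon$.
\end{proof}

\subsection{A resolvent identity}
Let $X$ be self-adjoint, let $z>0$, and put $R=(z+iX)^{-1}$. From $XR=-i(1-zR)$ we get $R^*\{X,Y\}R=i(YR-R^*Y)$. Replacing $X$ by $-X$ gives $R\{X,Y\}R^*=-i(YR^*-RY)$. Adding the two equalities, we obtain
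\begin{equation}\label{E:resolvent}
 \big\{X(z^2+X^2)^{-1},Y\big\}\ =\ \tfrac12\big(R^*\{X,Y\}R+R\{X,Y\}R^*\big).
\end{equation}
We use this identity in two situations. In the first, $X$ is a bundle map and $Y=B$, and both sides act on smooth sections. In the second, $X=B$ and $Y$ is bounded, and $\{X,Y\}$ is read as a form on $\dom B$.

\begin{lemma}\label{L:calculus}
Let $G$ be a self-adjoint endomorphism which anticommutes with $\sigma$ near $x$. Suppose that $\{B,G\}\ge w(G)$ at $x$, for a continuous real function $w$. Then, at $x$,
\begin{equation}\label{E:calc1}
 \big\{B,G(z^2+G^2)^{-1}\big\}\ \ge\ w(G)(z^2+G^2)^{-1},\qquad z>0.
\end{equation}
If $G(x)$ is invertible, then at $x$ we also have
\begin{equation}\label{E:calc2}
 \{B,G^{-1}\}\ \ge\ w(G)\,G^{-2},\qquad \{B,\sgn G\}\ \ge\ w(G)\,|G|^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Odd functions of $G$ anticommute with $\sigma$, so all the left hand sides are bundle maps. Inequality \eqref{E:calc1} follows from \eqref{E:resolvent}, because $R$ commutes with $w(G)$ and $R^*R=(z^2+G^2)^{-1}$. The first inequality in \eqref{E:calc2} follows from $\{B,G^{-1}\}=G^{-1}\{B,G\}G^{-1}$. For the second, integrate \eqref{E:calc1} using
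\[
 \sgn G=\frac2\pi\int_0^\infty G(z^2+G^2)^{-1}dz,\qquad |G|^{-1}=\frac2\pi\int_0^\infty(z^2+G^2)^{-1}dz.
\]
The first integral converges in $C^1$ near $x$. By \eqref{E:local} it therefore commutes with $\{B,\cdot\}$.
\end{proof}

\section{The Fredholm case}\label{S:Fredholm}

In this section we prove Theorem~\ref{T:Cstar}. Inner products take values in $A$.

\subsection{Idea of the proof}
We construct an operator $T$ of order zero, as in (\ref{I1}), whose anticommutator with $\widehat B$ is non-negative modulo compact operators. The segment from $\widehat B$ to $T$ then consists of Fredholm operators.

Replace $U$ by $\chi U$, so that it is defined on all of $M$, and put $L=\supp(1-\chi)$. Then $\|U\|\le1$, and outside the compact set $L$ we have $U^2=1$ and $\{B,U\}\ge\mu$. Below, $C$ denotes various constants, and $\psi$ is a real compactly supported smooth function equal to $1$ on a sufficiently large compact set.

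\subsection{The Fredholm property}\label{SS:Fredholm}
We have $\{B,U\}\ge\mu-C\psi^2$ on $M$. For $u\in C_c^\infty(M,E)$ it follows that
\begin{align*}
 \mu\ip uu-C\ip{\psi u}{\psi u}\ &\le\ \ip{Bu}{Uu}+\ip{Uu}{Bu}\\
 &\le\ \frac2\mu\ip{Bu}{Bu}+\frac\mu2\ip uu .
\end{align*}
By continuity this holds on $\dom B$. With $J=(1+B^2)^{-1/2}$ it becomes
\[
 \frac\mu2J^2\ \le\ \frac2\mu\widehat B^2+CJ\psi^2J .
\]
Since $\psi J$ is compact and $J^2=1-\widehat B^2$, the operator $\widehat B^2$ is bounded below by a positive constant modulo compact operators. Thus $B$ is Fredholm.

\subsection{The operator $T$}
Choose finitely many charts with graded unitary trivializations of $E$. Choose real test functions $\psi_\alpha$ in these charts which have no common zero on $L$. Identify $L^2$-sections over each chart unitarily with module-valued functions on an open subset of $\RR^n$, and set
\[
 \Lambda\ =\ \sum_\alpha\psi_\alpha(1+\Delta_{\RR^n})^{-1/2}\psi_\alpha .
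\]
This is an even non-negative pseudodifferential operator of order $-1$ with compactly supported kernel. Its principal symbol $\lambda(x,\xi)\ge0$ is scalar, and it is positive for $x\in L$. Define
\[
 T\ =\ \tfrac12\{B,\Lambda\}+U .
\]
Then $T$ is odd, self-adjoint and of order zero, with principal symbol $\lambda\sigma+U$. The square of this symbol is $\lambda^2\sigma^2+U^2$, so $T$ is elliptic. The linear homotopy from $\lambda\sigma+U$ to $\sigma+U$ is invertible when $\xi\neq0$, and $U$ is invertible outside $L$. Hence the symbol class of $T^+$ is $[\sigma,U]$. By (\ref{I1}), $T$ is Fredholm and
\begin{equation}\label{E:indT}
 \ind_A T^+\ =\ \ind_M[\sigma,U].
\end{equation}

\begin{lemma}\label{L:positive}
There is a compact self-adjoint operator $Q$ such that $\{\widehat B,T\}\ge-Q$.
\end{lemma}

\begin{proof}
On $C_c^\infty(M,E)$ we have
\[
 \{B,T\}\ =\ 2B\Lambda B+\tfrac12\big[B,[B,\Lambda]\big]+\{B,U\}.
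\]
The first term is non-negative. Since $\lambda$ is scalar, $[B,\Lambda]$ has order $-1$. So the second term has order zero, and its kernel is compactly supported. The third term is at least $-C\psi^2$. Therefore
\[
 \ip{Bv}{Tv}+\ip{Tv}{Bv}\ \ge\ -C\ip{\psi v}{\psi v}
\]
for $v\in C_c^\infty(M,E)$, and by continuity for $v\in\dom B$. With $R_z=(z+iB)^{-1}$, identity \eqref{E:resolvent} gives
\[
 \big\{B(z^2+B^2)^{-1},T\big\}\ \ge\ -Q_z,\qquad Q_z=\frac C2\big(R_z^*\psi^2R_z+R_z\psi^2R_z^*\big).
\]
The operators $Q_z$ are compact and norm continuous in $z$, and $\|Q_z\|=O(z^{-2})$. Now put $z=\sqrt{1+s^2}$ and use the formula
\[
 \widehat B\ =\ \frac2\pi\int_0^\infty B(1+s^2+B^2)^{-1}\,ds,
\]
which converges strongly. The lemma follows with $Q=\frac2\pi\int_0^\infty Q_{\sqrt{1+s^2}}\,ds$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Cstar}}
By Lemma~\ref{L:positive}, modulo compact operators we have
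\[
 \big((1-s)\widehat B+sT\big)^2\ \ge\ (1-s)^2\widehat B^2+s^2T^2,\qquad 0\le s\le1.
\]
Both $\widehat B^2$ and $T^2$ are positive and invertible modulo compact operators. So $(1-s)\widehat B+sT$ is a norm continuous path of odd self-adjoint Fredholm operators. The theorem now follows from \eqref{E:indT}. \hfill$\square$

\begin{remark}
The estimate of Section~\ref{SS:Fredholm} also applies in the abstract setting of \cite{SS}. There $H$ is a bounded Callias potential for a semifinite spectral triple, and $g$ is its spectral gap modulo the algebra of the triple. The index of $\kappa D+iH$ is computed in \cite{SS} for $0<\kappa<g^2/(2\|[D,H]\|)$. For $g_1<g$ there is a relatively $\tau$-compact $V$ with $H^2+V\ge g_1^2$. If $B$ and $F$ are built from $\kappa D$ and $H$ as in \eqref{E:ungraded}, then
\[
 \{B,F\}\ \ge\ 2g_1^2-\kappa\|[D,H]\|-2V .
\]
Since $F$ is bounded, $B$ is $\tau$-Fredholm whenever $0<\kappa<2g^2/\|[D,H]\|$. Its domain does not depend on $\kappa$. Hence the index is constant, and the formula of \cite{SS} holds, on this four times longer interval.
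\end{remark}

\section{The $L^2$-index formula}\label{S:L2}

In this section we prove Theorem~\ref{T:L2}. We are in the von Neumann case, and norms and inner products refer to $\cH$.

\subsection{Idea of the proof}
The operators $B_t=B+t\chi\sgn G$, $t>0$, satisfy the hypothesis of Theorem~\ref{T:Cstar}. Their spectral gaps may close as $t\to0$. However, solutions of $B_t^+u=w$ with $w$ supported in a fixed compact set obey an estimate which is uniform in $t$. This yields a lower bound for $\ind_\tau B$, and reversing the grading yields the upper bound.

\subsection{Von Neumann dimensions}
We recall some standard facts, see \cite[Chapter~1]{Lueck}, \cite{Breuer} and \cite[Appendix~B]{PR}. All operators are $A$-linear, and $\Tr_\tau$ is the normal trace which defines $\dim_\tau$. A bounded operator does not increase $\dim_\tau$ when one takes closures of images, and an injective one preserves it. An operator has \emph{finite $\tau$-rank} if the closure of its image has finite dimension. Norm limits of such operators are \emph{$\tau$-compact}. An operator which is invertible modulo $\tau$-compact operators is \emph{$\tau$-Fredholm}. Its $\tau$-index is unchanged by $\tau$-compact perturbations and by perturbations of small norm. Compact operators on $\cE$ induce $\tau$-compact operators on $\cH$, since a rank one module operator factors through $L^2(A,\tau)$.

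\begin{lemma}\label{L:compare}
If $B$ is Fredholm over $A$, then $\widehat B^+$ is $\tau$-Fredholm on $\cH$ and $\ind_\tau B=\tau_*\ind_AB$.
\end{lemma}

\begin{proof}
This is well known, cf.\ \cite[\S7]{Schick}. The first claim follows from the preceding paragraph. Choose $\iota:A^m\to\cE^-$ so that $(\widehat B^+,\iota):\cE^+\oplus A^m\to\cE^-$ is onto. Its kernel $\mathcal P$ is finitely generated projective, and $\ind_AB=[\mathcal P]-[A^m]$. The surjection splits. So the induced operator on Hilbert spaces is onto, with kernel $\mathcal P\otimes_AL^2(A,\tau)$, and its $\tau$-index is $\tau_*[\mathcal P]$. It differs by an operator of finite $\tau$-rank from $(\widehat B^+,0)$, whose $\tau$-index is $\ind_\tau B+m$.
\end{proof}

\subsection{The approximating operators}\label{SS:approx}
By Lemma~\ref{L:invertible}, $G$ is invertible on its domain. Put $U=\chi\sgn G$, and then replace $G$ by $\chi G$. Both maps are now defined on $M$. They commute, and $UG\ge0$. Let $L=\supp(1-\chi)$, and let $1_L$ denote multiplication by its characteristic function. Set
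\[
 B_t=B+tU,\quad 0\le t\le1,\qquad\qquad \nu=\tau_*\ind_M[\sigma,G].
\]
By \eqref{E:calc2} we have $\{B,U\}\ge0$ outside $L$, and hence $\{B_t,U\}\ge2t$ there. Theorem~\ref{T:Cstar} and Lemma~\ref{L:compare} show that
\begin{equation}\label{E:nu}
 \widehat B_t^+\ \text{ is $\tau$-Fredholm of index }\nu,\qquad 0<t\le1 .
\end{equation}

\begin{lemma}\label{L:uniform}
There are a constant $C_0$ and a projection $\Pi$ of finite $\tau$-rank on $\cH$ with the following property. If $0\le t\le1$, $u\in\dom B$, and $w=B_tu$ is supported in $L$, then
\begin{equation}\label{E:uniform}
 \|u\|\ \le\ C_0\big(\|\Pi\,1_Lu\|+\|w\|\big).
\end{equation}
\end{lemma}

\begin{proof}
There is a constant $C$, independent of $t$, such that
\[
 \{B_t,G\}\ =\ \{B,G\}+2tUG\ \ge\ \mu-C1_L .
\]
The endomorphism $G_z=z^2G(z^2+G^2)^{-1}$ is bounded on $M$, and $\|G_z(x)\|\le\|G(x)\|$. By \eqref{E:calc1}, applied to $B_t$,
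\[
 \{B_t,G_z\}\ \ge\ \mu z^2(z^2+G^2)^{-1}-C1_L .
\]
Consequently
\[
 \mu\ip{z^2(z^2+G^2)^{-1}u}{u}\ \le\ C\|1_Lu\|^2+2\operatorname{Re}\ip{B_tu}{G_zu}
\]
for $u\in C_c^\infty(M,E)$. Both sides are continuous in the graph norm, so the inequality holds on $\dom B$. If $w=B_tu$ is supported in $L$, the last term is at most $2\sup_L\|G\|\,\|w\|\,\|1_Lu\|$. Letting $z\to\infty$, we obtain
\begin{equation}\label{E:uniform1}
 \|u\|\ \le\ C_1\big(\|1_Lu\|+\|w\|\big),
\end{equation}
with $C_1$ independent of $t$.

The operator $Q=1_L(B+i)^{-1}$ is $\tau$-compact. Choose a projection $\Pi$ of finite $\tau$-rank with $\|(1-\Pi)Q\|\le(4C_1)^{-1}$. Since $1_Lu=Q\big(w+(i-tU)u\big)$, we have
\[
 C_1\|(1-\Pi)1_Lu\|\ \le\ \tfrac14\|w\|+\tfrac12\|u\| .
\]
Substituting this into \eqref{E:uniform1} gives \eqref{E:uniform}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:L2}}
Take $t=0$ and $w=0$ in \eqref{E:uniform}. We see that $\Pi1_L$ is injective on $\ker B$, so $\dim_\tau\ker B<\infty$. In particular $1_L$ is injective on $\ker B^-$. Hence the space
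\[
 W\ =\ \overline{1_L\ker B^-}\ \subset\ \cH^-
\]
has the same dimension as $\ker B^-$. Consider the closed subspaces
\[
 \cZ_t\ =\ \big\{(u,w)\in\cH^+\oplus W:\ u\in\dom B^+,\ B_t^+u=w\big\}.
\]

\emph{Step 1: $\cZ_0=\ker B^+\oplus0$.} If $B^+u=w\in W$, then $w$ is orthogonal to $\ker B^-$. Since $w=1_Lw$, it is also orthogonal to $1_L\ker B^-$. Thus $w=0$.

\emph{Step 2: $\dim_\tau\cZ_t\ge\nu+\dim_\tau W$ for $t>0$.} The operator $(v,w)\mapsto\widehat B_t^+v-w$ from $\cH^+\oplus W$ to $\cH^-$ differs from $(v,w)\mapsto\widehat B_t^+v$ by an operator of finite $\tau$-rank. By \eqref{E:nu} its index is $\nu+\dim_\tau W$, so its kernel has at least this dimension. The map $(v,w)\mapsto\big((1+B_t^2)^{-1/2}v,w\big)$ injects the kernel into $\cZ_t$.

\emph{Step 3: $\dim_\tau\cZ_0\ge\nu+\dim_\tau W$.} Let $Y=\im\Pi\oplus W$. This space has finite dimension. Define
\[
 \pi:\cH^+\oplus W\to Y,\qquad \pi(u,w)=(\Pi1_Lu,\,w).
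\]
By \eqref{E:uniform}, $\pi$ is bounded below on $\cZ_t$, uniformly in $t$. Let $q_t$ be the orthogonal projection of $Y$ onto the closed subspace $\pi\cZ_t$, and put
\[
 S_t\ =\ (\pi|_{\cZ_t})^{-1}q_t:\ Y\to\cH^+\oplus W .
\]
The operators $S_t$ are uniformly bounded, $\pi S_t=q_t$, and $\Tr_\tau q_t=\dim_\tau\cZ_t$.

Let $S$ be a cluster point of $S_t$ as $t\to0$ in the weak operator topology, and let $q=\pi S$. Then $0\le q\le1$. On operators on $Y$ the trace is finite and normal, hence weakly continuous on bounded sets. So Step~2 gives $\Tr_\tau q\ge\nu+\dim_\tau W$.

If $S_ty=(u_t,w_t)$, then $(u_t,\,w_t-tUu_t)$ lies in the graph of $B^+$. The graph is weakly closed and $tUu_t\to0$, so $Sy\in\cZ_0$. Therefore
\[
 \dim_\tau\cZ_0\ \ge\ \dim_\tau\overline{\im S}\ \ge\ \dim_\tau\overline{\im q}\ \ge\ \Tr_\tau q\ \ge\ \nu+\dim_\tau W .
\]

Steps 1 and 3 give $\ind_\tau B\ge\nu$. Now interchange $E^+$ and $E^-$. This changes the signs of $\ind_\tau B$ and of the index in \eqref{E:nu}, so the same argument gives $-\ind_\tau B\ge-\nu$. This proves the first equality in \eqref{E:main}. The second is (\ref{I3}). \hfill$\square$

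\section{The Callias-type theorem and the $\Gamma$-index theorem}\label{S:Callias}

We now derive Theorems~\ref{T:adm}, \ref{T:Callias} and \ref{T:Gamma}.

\subsection{Proof of Theorem~\ref{T:adm}}
We work outside $K$, where $\{B,F\}=2F^2+\{\cD,F\}$. If $F$ is $(\theta,d)$-admissible with $\theta\ge1/2$, then
\[
 \{B,F\}\ \ge\ \alpha F^2+\beta,\qquad \alpha=2-1/\theta\ge0,\quad\beta=d/\theta\ge0 .
\]
If $\beta>0$, take $G=F$. If $\alpha>0$, take $G=F^{-1}$, for which \eqref{E:calc2} gives $\{B,G\}\ge\alpha$. This settles case (a) of part (i).

If both $\alpha$ and $\beta$ are positive, then \eqref{E:calc2} gives
\[
 \{B,\sgn F\}\ \ge\ \alpha|F|+\beta|F|^{-1}\ \ge\ 2\sqrt{\alpha\beta}.
\]
So part (ii) follows from Theorem~\ref{T:Cstar}.

In case (b) we have $\{B,F\}\ge2k(r)|F|$. By \eqref{E:calc2}, the involution $U=\sgn F$ satisfies $\{B,U\}\ge2k(r)$. Define
\[
 \rho(s)\ =\ \int_0^\infty\exp\Big(-2\int_s^{s+t}k(v)\,dv\Big)\,dt .
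\]
This function is finite by \eqref{E:test}, and it is non-decreasing because $k$ is non-increasing. It is smooth and positive, and $\rho'=2k\rho-1$. For $G=\rho(r)U$ we get
\[
 \{B,G\}\ =\ \rho(r)\{B,U\}-i\rho'(r)\,\sigma(dr)\,U\ \ge\ 2k(r)\rho(r)-\rho'(r)\ =\ 1 .
\]
In every case $\sgn G=\sgn F$, so part (i) follows from Theorem~\ref{T:L2}. \hfill$\square$

\begin{remark}
Suppose that $F$ is only $(1/2,0)$-admissible, but that $B$ is $\tau$-Fredholm. Then the formula $\ind_\tau B=\tau_*\ind_M[\sigma,F]$ still holds. Indeed, \eqref{E:calc2} gives $\{B,\sgn F\}\ge0$ outside $K$. So \eqref{E:nu} remains valid for $B_t=B+t\chi\sgn F$, and $\widehat B_t\to\widehat B$ in norm as $t\to0$. By Theorem~\ref{T:sharp}(i), there is no such statement for $\theta<1/2$.
\end{remark}

\begin{proposition}\label{P:hypersurface}
In the situation of Section~\ref{SS:Callias}, for any unital $C^*$-algebra $A$,
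\[
 \ind_M[\sigma,F_\Phi]\ =\ \ind_AD_{N+}.
\]
\end{proposition}

\begin{proof}
We reduce to the model operator on a cylinder which is used in \cite{Anghel} and \cite{BC}.

Choose a geodesic collar $\Omega=N\times(-\epsilon,\epsilon)$ on which $\Phi$ is invertible, with coordinate $t$ increasing towards $M_+$. Over $\Omega$ write $\Sigma=\Sigma_+\oplus\Sigma_-$ according to the sign of $\Phi$. Let $h:\RR\to[-1,1]$ be smooth, with $h(t)=\sgn t$ for $|t|\ge\epsilon/2$. Define
\[
 \Psi=-1\ \text{ on }M_-\setminus\Omega,\qquad
 \Psi=h(t)\oplus(-1)\ \text{ on }\Omega,\qquad
 \Psi=\sgn\Phi\ \text{ on }M_+\setminus\Omega .
\]
Then $\Psi$ commutes with $c$ and equals $\sgn\Phi$ outside a compact set. By a linear homotopy, $[\sigma,F_\Phi]$ is represented by $ic(\xi)+i\Psi$. This morphism is invertible outside a compact subset of $T^*\Omega$, and over $\Omega$ its restriction to $\Sigma_-$ is invertible everywhere. So $[\sigma,F_\Phi]$ is the push-forward of the class of $ic(\xi)+ih(t)$ on $\Sigma_+|_\Omega$.

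Identify $\Sigma_+$ unitarily with the pull-back of $\Sigma_{N+}$, and deform the Clifford action at $(y,t)$ to that at $(y,0)$ through the actions at $(y,st)$, $0\le s\le1$. The resulting class is the symbol class of the operator $\bM$ on $N\times\RR$ given by
\[
 \bM^\pm\ =\ D_{N+}+\gamma\,\partial_t\pm ih(t).
\]
For large $|t|$ the involution $F_{h}$ satisfies $\{\bM,F_h\}=2$. Applying (\ref{I2}) to the embeddings of $\Omega$ into $M$ and into $N\times\RR$, and Theorem~\ref{T:Cstar} to each component of $N\times\RR$, we get $\ind_M[\sigma,F_\Phi]=\ind_A\bM$.

It remains to compute this index. Put $a=\partial_t+h$. With respect to the grading of $\Sigma_{N+}$,
\[
 \bM^+=\begin{pmatrix}ia&D_{N+}^-\\D_{N+}^+&ia^*\end{pmatrix},\qquad
 \begin{aligned}
 \bM^-\bM^+&=D_{N+}^2+\diag(a^*a,\,aa^*),\\
 \bM^+\bM^-&=D_{N+}^2+\diag(aa^*,\,a^*a).
 \end{aligned}
\]
On $L^2(\RR)$ the operators $a^*a$ and $aa^*$ have essential spectrum $[1,\infty)$. The kernel of $a^*$ is zero, and the kernel of $a$ is spanned by $\exp(-\int_0^th)$. Let $p$ be the projection onto $\ker a$. Let $\mathbf p$ be equal to $\diag(p,0)$ on the source of $\bM^+$ and to $\diag(0,p)$ on its target. Since $ap=0$ and $pa^*=0$, the projection $\mathbf p$ commutes with $\bM$. On $\im\mathbf p$ the operator $\bM$ is $D_{N+}$. On $\ker\mathbf p$ its square is bounded below by a positive constant, so it is invertible there. Hence $\ind_A\bM=\ind_AD_{N+}$.
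\end{proof}

\subsection{Proof of Theorem~\ref{T:Callias}}
Combine Theorem~\ref{T:adm} with Proposition~\ref{P:hypersurface}. In the von Neumann case, use also Lemma~\ref{L:compare} for $D_{N+}$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:Gamma}}
Let $\mathcal N\Gamma$ be the group von Neumann algebra with its canonical trace $\tau$, and let $H=\widetilde M\times_\Gamma\mathcal N\Gamma$ be the associated flat bundle. Let $B_H$ be the operator on $E\otimes H$ which equals $B\otimes1$ in flat local trivializations of $H$. There is a unitary map from $L^2(\widetilde M,\widetilde E)$ onto the Hilbert space $\cH$ associated with $E\otimes H$ which takes $\widetilde B$ to $B_H$ and $\dim_\Gamma$ to $\dim_\tau$; see \cite[\S7]{Schick} and \cite[\S8]{BC}.

If $G$ is a Lyapunov endomorphism for $B$, then $\{B_H,G\otimes1\}=\{B,G\}\otimes1$. So $G\otimes1$ is a Lyapunov endomorphism for $B_H$, and Theorem~\ref{T:L2} applies to both operators. The symbol class of $B_H$ is $[\sigma,G]\otimes H$. Since $H$ is flat and its fibers have dimension one, Chern--Weil theory \cite{Schick} gives $\ch_\tau(H)=1$. Hence
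\[
 \ch_\tau\big([\sigma,G]\otimes H\big)\ =\ \ch[\sigma,G],
\]
and the right hand sides of \eqref{E:main} for $B$ and for $B_H$ agree. \hfill$\square$

\section{Optimality of the conditions}\label{S:sharp}

In this section we prove Theorem~\ref{T:sharp}. All the examples belong to one family.

\subsection{The operators}
Let $\mathbb T^2=\RR^2/\ZZ^2$, with coordinates $x,y$, and let $t$ be the coordinate on $\RR$. Let $\Sigma$ be the trivial bundle with fiber $\CC^2\otimes\CC^2$. Let $s_1,s_2,s_3$ be the Pauli matrices, and let $e_{\pm\pm}$ be the standard basis of joint eigenvectors of $s_3\otimes1$ and $1\otimes s_3$. The matrix
\[
 V\ =\ \tfrac12(s_1\otimes s_1+s_2\otimes s_2)
\]
annihilates $e_{++}$ and $e_{--}$ and interchanges $e_{+-}$ and $e_{-+}$. For smooth real functions $h(t)$ and $m(t)$ set
\[
 D=-i(s_1\partial_x+s_2\partial_y+s_3\partial_t)\otimes1+mV,\qquad \Phi=h\,(1\otimes s_3).
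\]
Thus $D$ is the Dirac operator of the unitary Clifford connection $d+\frac{im}2\,1\otimes(s_1\,dx+s_2\,dy)$. Since $V$ anticommutes with $1\otimes s_3$,
\begin{equation}\label{E:exnorm}
 \Phi^2=h^2,\qquad \|[D,\Phi]\|\ \le\ |h'|+2|mh| .
\end{equation}

The operator $B_\Phi$ commutes with translations of the torus, so it splits into Fourier modes. On the zero mode,
\[
 i(s_3\otimes1)(D+i\Phi)\ =\ \partial_t+m\cdot i(s_3\otimes1)V-h\,(s_3\otimes s_3).
\]
On the span of $e_{++},e_{--}$ we have $V=0$ and $s_3\otimes s_3=1$. On the span of $e_{+-},e_{-+}$ we have $s_3\otimes s_3=-1$, and $i(s_3\otimes1)V$ is self-adjoint with eigenvalues $\pm1$. So, up to constant unitary factors, the zero mode of $D+i\Phi$ is
\begin{equation}\label{E:zeromode}
 (\partial_t-h)\ \oplus\ (\partial_t-h)\ \oplus\ (\partial_t+h+m)\ \oplus\ (\partial_t+h-m).
\end{equation}

\begin{lemma}\label{L:example}
Suppose that $|h|\le1$, that $h(t)=\sgn t$ for $|t|\ge1$, that $0\le m\le2$, and that $m(t)=0$ for $t\le1$. If
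\begin{equation}\label{E:diverge}
 \int_1^\infty\exp\Big(-2\int_1^t\big(1-m(v)\big)\,dv\Big)\,dt\ =\ \infty,
\end{equation}
then \eqref{E:fail} holds for the double cover $\RR\times\RR^2/(2\ZZ\times\ZZ)$. If moreover $m$ equals a constant $m_0>1$ for large $t$, then $B_\Phi$ and its lift are Fredholm.
\end{lemma}

\begin{proof}
On $M$ and on the double cover, every nonzero frequency has length at least $\pi$. On the sum of the nonzero modes the free Dirac operator is therefore bounded below by $\pi$. Since $\|mV\pm i\Phi\|\le3<\pi$, the operators $D\pm i\Phi$ are invertible there. So both indices are computed by \eqref{E:zeromode}.

The kernel and the cokernel of $\partial_t+f$ are spanned by $\exp(-\int f)$ and $\exp(\int f)$ respectively, whenever these functions lie in $L^2$. The first three summands of \eqref{E:zeromode} thus have $L^2$-indices $-1$, $-1$ and $1$. For the last summand, $\exp(\int f)$ grows as $t\to-\infty$, and $\exp(-\int f)$ is not in $L^2$ by \eqref{E:diverge}. Hence $B_\Phi$ and its lift both have index $-1$. As $\Gamma$ has order two, the $\Gamma$-index is $-1/2$.

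For $N=\{\pm R\}\times\mathbb T^2$ with $R>1$, we may take $D_{N+}$ to be the untwisted Dirac operator on each of the two flat tori. Its index is $0$.

Finally, if $m=m_0>1$ for large $t$, then each coefficient in \eqref{E:zeromode} has nonzero limits at $\pm\infty$. So each summand is Fredholm.
\end{proof}

\subsection{Proof of Theorem~\ref{T:sharp}}
In parts (i)--(iii) we take $h$ and $m$ as in Lemma~\ref{L:example}. By \eqref{E:exnorm}, for $|t|\geq1$ we have $\Phi^2=1$ and $\|[D,\Phi]\|\le2m$.

(i) Choose $m_0\in(1,2]$ with $2\theta m_0<1$, and let $m=m_0$ for large $t$. Then \eqref{E:diverge} holds, and \eqref{E:new} holds at infinity with $d$ replaced by $d_0=1-2\theta m_0>0$. Now multiply $D$ and $\Phi$ by a constant $\lambda>0$, and the metric by $\lambda^{-2}$. This replaces $d_0$ by $\lambda^2d_0$ and changes no index. So every $d$ can be reached.

(ii) Let $m=1$ for large $t$.

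(iii) If \eqref{E:test} fails, then $k(s)\to0$ as $s\to\infty$. Let $m(t)=1-k(t)$ for large $t$. Let $r\ge0$ be a smooth function of $t$ with $|r'|\le1$ and $r=|t|$ for $|t|\ge1$. Then \eqref{E:knew} holds for large $|t|$, and \eqref{E:diverge} is the negation of \eqref{E:test}.

(iv) If $f(t)\to0$ as $t\to+\infty$, then $\partial_t+f$ is not Fredholm, as one sees by testing it on long plateaus far to the right. So it is enough to make one coefficient in \eqref{E:zeromode} tend to zero.

If $d=0$, take $m=0$ and $h=\lambda/t$ for $|t|\ge1$, where $\lambda=\max\{\theta,1\}$. Then $h^2\ge\theta|h'|$ for $|t|\ge1$, and $h\to0$.

If $\theta\le1/2$, take $h=t$, with $m=0$ for $t\le1$ and $m=t-(d+1)/t$ for large $t$. By \eqref{E:exnorm}, for large $|t|$,
\[
 d+\tfrac12\|[D,\Phi]\|\ \le\ t^2-\tfrac12\ \le\ \Phi^2,
\]
while $h-m\to0$ as $t\to+\infty$. \hfill$\square$

\begin{thebibliography}{99}

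\bibitem{AM} A.~Abbondandolo and P.~Majer, \emph{Ordinary differential operators in Hilbert spaces and Fredholm pairs}, Math. Z. \textbf{243} (2003), 525--562.

\bibitem{Anghel} N.~Anghel, \emph{On the index of Callias-type operators}, Geom. Funct. Anal. \textbf{3} (1993), 431--438.

\bibitem{Atiyah} M.~F.~Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem{AS} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic operators. I, III}, Ann. of Math. \textbf{87} (1968), 484--530, 546--604.

\bibitem{BC} M.~Braverman and S.~Cecchini, \emph{Callias-type operators in von Neumann algebras}, arXiv:1602.06873.

\bibitem{Breuer} M.~Breuer, \emph{Fredholm theories in von Neumann algebras. I, II}, Math. Ann. \textbf{178} (1968), 243--254; \textbf{180} (1969), 313--325.

\bibitem{BM} J.~Br\"uning and H.~Moscovici, \emph{$L^2$-index for certain Dirac--Schr\"odinger operators}, Duke Math. J. \textbf{66} (1992), 311--336.

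\bibitem{Bunke} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{Callias} C.~Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. \textbf{62} (1978), 213--234.

\bibitem{Carron} G.~Carron, \emph{Un th\'eor\`eme de l'indice relatif}, Pacific J. Math. \textbf{198} (2001), 81--107.

\bibitem{CN} C.~Carvalho and V.~Nistor, \emph{An index formula for perturbed Dirac operators on Lie manifolds}, J. Geom. Anal. \textbf{24} (2014), 1808--1843.

\bibitem{Cecchini} S.~Cecchini, \emph{Callias-type operators in $C^*$-algebras and positive scalar curvature on noncompact manifolds}, arXiv:1611.01800.

\bibitem{CS} A.~Connes and G.~Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem{Coppel} W.~A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

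\bibitem{vdD} K.~van den Dungen, \emph{Generalised Dirac--Schr\"odinger operators and the Callias theorem}, Forum Math. Sigma \textbf{13} (2025), Paper No. e11.

\bibitem{Ebert} J.~Ebert, \emph{Elliptic regularity for Dirac operators on families of noncompact manifolds}, arXiv:1608.01699.

\bibitem{Friedrichs} K.~O.~Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. \textbf{11} (1958), 333--418.

\bibitem{GW} F.~Gesztesy and M.~Waurick, \emph{The Callias index formula revisited}, arXiv:1506.05144.

\bibitem{JR} R.~Jackiw and C.~Rebbi, \emph{Solitons with fermion number $1/2$}, Phys. Rev. D \textbf{13} (1976), 3398--3409.

\bibitem{Kottke1} C.~Kottke, \emph{An index theorem of Callias type for pseudodifferential operators}, arXiv:0909.5661.

\bibitem{Kottke2} C.~Kottke, \emph{A Callias-type index theorem with degenerate potentials}, arXiv:1210.3275.

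\bibitem{Kuc} D.~Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory \textbf{11} (1997), 17--34.

\bibitem{Lueck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{MF} A.~S.~Mishchenko and A.~T.~Fomenko, \emph{The index of elliptic operators over $C^*$-algebras}, Math. USSR-Izv. \textbf{15} (1980), 87--112.

\bibitem{PR} J.~Phillips and I.~Raeburn, \emph{An index theorem for Toeplitz operators with noncommutative symbol space}, J. Funct. Anal. \textbf{120} (1994), 239--263.

\bibitem{Ram} M.~Ramachandran, \emph{Von Neumann index theorems for manifolds with boundary}, J. Differential Geom. \textbf{38} (1993), 315--349.

\bibitem{Schick} T.~Schick, \emph{$L^2$-index theorems, $KK$-theory, and connections}, New York J. Math. \textbf{11} (2005), 387--443.

\bibitem{SS} H.~Schulz-Baldes and T.~Stoiber, \emph{Callias-type operators associated to spectral triples}, J. Noncommut. Geom. \textbf{17} (2023), 527--572.

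\bibitem{ST} Yu.~P.~Solovyov and E.~V.~Troitsky, \emph{$C^*$-algebras and elliptic operators in differential topology}, Transl. Math. Monogr. 192, Amer. Math. Soc., 2001.

\end{thebibliography}

\end{document}
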